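\documentclass[11pt, a4paper, oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Normalizing sequences for conservative maps]{A short proof that
normalizing sequences for conservative maps grow subexponentially}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gou\"ezel proved that, if the Birkhoff sums of a conservative map converge in
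distribution to a nonzero limit after division by $B_n$, then $B_n$ grows
more slowly than any exponential. We give a short proof of this theorem,
using only the definition of conservativity and weak compactness in a Hilbert
space. We also give a direct proof, without local renewal estimates, of his
limit theorem with normalizing sequence $e^{n^\alpha}$.
\end{abstract}

\maketitle

Throughout this note, $(X,m)$ is a measure space, the map $T:X\to X$ is
non-singular (i.e., $T_*m\ll m$), and $P\ll m$ is a probability measure. The
Birkhoff sums of a measurable function $f:X\to\R$ are $S_nf=f+f\circ
T+\dotsb+f\circ T^{n-1}$. We call a sequence $B_n>0$ \emph{normalizing} if
$S_nf/B_n$ converges in distribution, under $P$, to a real random variable
$Z$ with $\Pbb(Z\neq 0)>0$. We do not require $B_n$ to be monotone, or to
tend to infinity.

How fast such a sequence can grow depends on the recurrence properties of
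$T$. The following picture is established in~\cite{Gou18}, to which we refer
for many examples.
\begin{enumerate}
\item If $T$ preserves $P$, the growth is at most polynomial.
\item If no recurrence is assumed, superexponential growth is possible.
\item If $T$ is conservative, then $B_n=o(e^{\rho n})$ for every $\rho>0$.
    This bound cannot be improved much, since $e^{n^\alpha}$ occurs as a
    normalizing sequence for each $\alpha\in(0,1)$.
\end{enumerate}

The third item is the main result of~\cite{Gou18}. The proof of the upper
bound given there, which has been formalized in Isabelle/HOL~\cite{AFP},
studies the ratios of consecutive terms of the running maximum of $B_n$. A
first estimate on the transfer operator shows that these ratios are bounded.
A second one, about preimages of disjoint sets, is used to bound them on a
set of density one by a constant $L$ depending only on $Z$. This is then
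applied to every power $T^j$, along every residue class modulo $j$, to bring
the growth rate down to $L^{1/j}$.

The purpose of this note is to give a shorter argument
(Theorem~\ref{thm:main}). We keep from~\cite{Gou18} the running maximum, and
the plan of combining a uniform bound on the ratios with a bound valid on
average. However, the first bound now follows from one application of
recurrence, and the second from one weak limit, which shows directly that the
ratios tend to $1$ in the Ces\`aro sense. The transfer operator, the lemma on
disjoint sets, the sets of density one and the powers of $T$ are no longer
needed. In Section~\ref{sec:example}, we also shorten the treatment of the
stretched exponential example.

\section{Subexponential growth from recurrence}

Recall that $T$ is \emph{conservative} if, for every measurable set $E$,
almost every $x\in E$ satisfies $T^kx\in E$ for some $k\geq 1$
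(see~\cite[Section~1.1]{Aar97}). Here, ``almost every'' refers to $m$, and
hence also to any measure which is absolutely continuous with respect to $m$.

\begin{thm}[{\cite[Theorem~2.1]{Gou18}}]
\label{thm:main}
Suppose that $T$ is conservative, and that $S_nf/B_n$ converges in
distribution under $P$ to a real random variable $Z$ with $\Pbb(Z\neq0)>0$.
Then $B_n=o(e^{\rho n})$ for all $\rho>0$.
\end{thm}

To see why this should hold, imagine that $S_nf/2^n$ converges pointwise to a
function $F$. The identity $S_nf\circ T=S_{n+1}f-f$ gives $F\circ T=2F$. Then
$\abs{F}$ increases strictly along every orbit on which it does not vanish,
and recurrence forces $F=0$. Convergence in distribution does not provide
such a function $F$, but a weak limit of averages will play the same role.

Let $M_0=1$ and, for $n\geq 1$,
\begin{equation*}
  M_n=\max(1,B_1,\dotsc,B_n),\qquad r_n=M_n/M_{n-1}\geq 1.
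\end{equation*}
Note that $M_n=B_n$ whenever $r_n>1$. Our first lemma
is~\cite[Lemma~2.3]{Gou18}. We use the same decomposition of $S_nf$ as there,
but passing to an almost surely convergent subsequence removes the need for
any estimate.

\begin{lem}
\label{lem:bounded}
In the setting of Theorem~\ref{thm:main}, the sequence $r_n$ is bounded.
\end{lem}
\begin{proof}
Suppose that $r_n\to\infty$ along a subsequence, to which we restrict $n$.
Then $B_n\to\infty$, and $B_{n-k}/B_n\leq 1/r_n\to0$ for each $k\geq1$. Since
$S_{n-k}f/B_{n-k}$ is tight, $S_{n-k}f/B_n$ tends to $0$ in $P$-probability.
After a diagonal extraction, we may therefore assume that the set
\begin{equation*}
  E=\{x : S_{n-k}f(x)/B_n\to0 \text{ for every } k\geq1\}
\end{equation*}
satisfies $P(E)=1$. By conservativity, for $P$-almost every $x$ there is
$k\geq1$ with $T^kx\in E$, and then
\begin{equation*}
  S_nf(x)/B_n=S_kf(x)/B_n+S_{n-k}f(T^kx)/B_n\to0.
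\end{equation*}
Hence $Z=0$ almost surely, a contradiction.
\end{proof}

The second lemma is an asymptotic form of the classical fact that, for a
conservative map, a function which is nondecreasing along orbits is
invariant. The idea of passing to a weak limit to turn approximate invariance
into exact invariance is also classical: it underlies Aaronson's compactness
theorem~\cite[Section~3.6]{Aar97}, which belongs to the circle of results
around Eagleson's theorem~\cite{Eag76, Zwe07}. We use it with an inequality
instead of an equality.

\begin{lem}
\label{lem:weak}
Suppose that $T$ is conservative. Let $F_N,D_N:X\to[0,1]$ be measurable
functions such that $F_N\circ T-F_N-D_N\to0$ pointwise. Then $\int D_N\dd
P\to0$.
\end{lem}
\begin{proof}
The finite measure $\mu=\sum_{k\geq0}2^{-k}T^k_*P$ satisfies $P\leq\mu\ll m$
and $T_*\mu\leq2\mu$. Thus, $g\mapsto\int g\dd P$ and $g\mapsto g\circ T$ are
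bounded linear maps on $L^2(\mu)$, and therefore weakly continuous. By weak
compactness, it suffices to prove the result along a subsequence on which
$F_N$ and $D_N$ converge weakly in $L^2(\mu)$, say to $F$ and $D\geq0$, and
for this it suffices to show that $D=0$.

By dominated convergence, $F\circ T-F=D\geq0$ holds $\mu$-almost everywhere.
As $T_*\mu\ll\mu$, the sequence $F(T^kx)$ is then nondecreasing for
$\mu$-almost every $x$. Consequently, for each rational $q$, $\mu$-almost no
point of $\{F<q<F\circ T\}$ ever returns to this set. By conservativity, all
these sets are $\mu$-negligible, i.e., $D=0$.
\end{proof}

It remains to apply this lemma to averages of a bounded function of
$S_nf/M_n$. Composing with $T$ essentially replaces $M_n$ with $M_{n-1}$ in
such an average, and the resulting increase measures the growth of $M_n$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $M_n\to\infty$, since otherwise $B_n$ is bounded. Let
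$\phi(t)=\abs{t}/(1+\abs{t})$, and set
\begin{equation*}
  u_n=\phi(S_nf/M_n),\qquad v_n=\phi(S_nf/M_{n-1}),
\end{equation*}
so that $0\leq u_n\leq v_n\leq1$. As $\phi$ is $1$-Lipschitz and $S_nf\circ
T=S_{n+1}f-f$, we have $\abs{u_n\circ T-v_{n+1}}\leq\abs{f}/M_n\to0$. Hence,
the averages $F_N=\frac1N\sum_{n=1}^Nu_n$ and
$D_N=\frac1N\sum_{n=1}^N(v_n-u_n)$ satisfy
\begin{equation*}
  F_N\circ T-F_N-D_N
  =\frac1N\sum_{n=1}^N(u_n\circ T-v_{n+1})+\frac{v_{N+1}-v_1}{N}\to0
\end{equation*}
pointwise. Lemma~\ref{lem:weak} gives
\begin{equation}
\label{eq:cesaro}
  \sum_{n=1}^N\int(v_n-u_n)\dd P=o(N).
\end{equation}

Let $W_n=\abs{S_nf}/B_n$, and let $C=\sup r_n$, which is finite by
Lemma~\ref{lem:bounded}. If $r_n>1$, then $M_n=B_n$ and
\begin{equation*}
  v_n-u_n=\phi(r_nW_n)-\phi(W_n)=\frac{(r_n-1)W_n}{(1+W_n)(1+r_nW_n)}
  \geq(r_n-1)\frac{W_n}{(1+CW_n)^2}.
\end{equation*}
The inequality between the two extreme terms is also true if $r_n=1$. The
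function $t/(1+Ct)^2$ is bounded and continuous on $[0,\infty)$, so the
integral of $W_n/(1+CW_n)^2$ with respect to $P$ tends to
$\E\bigl(\abs{Z}/(1+C\abs{Z})^2\bigr)>0$. There is therefore $c>0$ such that
$\int(v_n-u_n)\dd P\geq c(r_n-1)$ for all large $n$.
With~\eqref{eq:cesaro}, we obtain
\begin{equation*}
  \log B_N\leq\log M_N=\sum_{n=1}^N\log r_n\leq\sum_{n=1}^N(r_n-1)=o(N).
  \qedhere
\end{equation*}
\end{proof}

\begin{rmk}
The proof uses only two properties of $S_nf/B_n$: this sequence is tight, and
none of its subsequences tends to $0$ in $P$-probability. Indeed, they
suffice for Lemma~\ref{lem:bounded}, and they imply that $\int
W_n/(1+CW_n)^2\dd P$ is bounded away from $0$ for large $n$.
\end{rmk}

\section{The stretched exponential example, without local renewal estimates}
\label{sec:example}

We turn to the example of~\cite[Section~3]{Gou18}, which shows that
Theorem~\ref{thm:main} is close to optimal. Let $Y$ be a random variable with
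$\Pbb(Y=\ell)=\kappa/(\ell(\log\ell)^2)$ for integers $\ell\geq2$, where
$\kappa$ is the normalizing constant. Its tail $G(t)=\Pbb(Y>t)$ is equivalent
to $\kappa/\log t$. Consider the Markov chain on $\N=\{0,1,\dotsc\}$ which
moves from $i$ to $i+1$ with probability $G(i+1)/G(i)$, and to $0$ otherwise.
Its excursions from $0$ have independent lengths distributed as $Y$, and an
excursion of length $\ell$ visits $0,1,\dotsc,\ell-1$ in this order.

The chain is recurrent, with invariant measure $(G(i))_{i\geq0}$. Hence, the
shift $T$ on trajectories $x=(x_0,x_1,\dotsc)$ is conservative and preserves
the associated Markov measure $m$. Let $P$ be the restriction of $m$ to
$\{x_0=0\}$, i.e., the law of the chain started at $0$. Fix $\alpha\in(0,1)$,
and let $f(x)=e^{(x_0+1)^\alpha}-e^{x_0^\alpha}$.

\begin{thm}[{\cite[Theorem~3.3]{Gou18}}]
Under $P$, the law of $S_nf/e^{n^\alpha}$ converges to
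$\alpha\delta_0+(1-\alpha)\delta_1$.
\end{thm}

The proof in~\cite{Gou18} relies on Nagaev's local renewal
theorem~\cite{Nag12}. We will only look at the first long excursion. That a
single term dominates a sum of independent variables with slowly varying
tails is an observation of Darling~\cite{Dar52}; see~\cite[Section~2]{KM16}
for its consequences in renewal theory. No result from these papers is needed
below.

\begin{proof}
Let $n$ be large, and cut the time interval $[0,n)$ into pieces, a new piece
starting at each visit to $0$. A piece of length $\ell$ contributes
$e^{\ell^\alpha}-1$ to $S_nf$. We will use the inequalities
\begin{equation}
\label{eq:concave}
  \alpha tn^{\alpha-1}\leq n^\alpha-(n-t)^\alpha\leq tn^{\alpha-1}
  \qquad(0\leq t\leq n).
\end{equation}

Let $a=n^{1-\alpha}/(\log n)^2$ and $b=n^{1-\alpha}(\log n)^2$. Consider the
first excursion of length $>a$, and denote by $\tau$ its starting time and by
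$Y^*$ its length. The expected number of earlier excursions is at most
$1/G(a)$, so $\E(\tau)\leq a/G(a)=O(n^{1-\alpha}/\log n)$. Discarding an
event of probability $o(1)$, we may assume that $\tau\leq
n^{1-\alpha}/\sqrt{\log n}$. Moreover, $Y^*$ is distributed as $Y$
conditioned on $Y>a$, whence
\begin{equation*}
  P(Y^*>n)=\frac{G(n)}{G(a)}\to1-\alpha,\qquad
  P(b<Y^*\leq n/2)=\frac{G(b)-G(n/2)}{G(a)}\to\alpha.
\end{equation*}
These two events are disjoint, and their probabilities add up to $1-o(1)$.

On the first one, the last piece has length $n-\tau$, and its contribution is
$(1+o(1))e^{n^\alpha}$ by~\eqref{eq:concave}. The other pieces contribute at
most $\tau e^{\tau^\alpha}=o(e^{n^\alpha})$. Thus, $S_nf/e^{n^\alpha}=1+o(1)$.

On the second one, the long excursion ends before time $n$, so one piece has
length in $(b,n/2]$. All the pieces then have length at most $n-b$,
and~\eqref{eq:concave} gives $0\leq S_nf/e^{n^\alpha}\leq ne^{-\alpha(\log
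n)^2}=o(1)$.
\end{proof}

\begin{thebibliography}{Gou18}

\bibitem[Aar97]{Aar97}
J.~Aaronson, \emph{An introduction to infinite ergodic theory}, Mathematical
Surveys and Monographs, vol.~50, American Mathematical Society, 1997.

\bibitem[AFP]{AFP}
S.~Gou\"ezel, \emph{Ergodic theory}, Archive of Formal Proofs, theory
\texttt{Normalizing\_Sequences}.

\bibitem[Dar52]{Dar52}
D.~A. Darling, \emph{The influence of the maximum term in the addition of
independent random variables}, Trans. Amer. Math. Soc. \textbf{73} (1952),
95--107.

\bibitem[Eag76]{Eag76}
G.~K. Eagleson, \emph{Some simple conditions for limit theorems to be
mixing}, Teor. Verojatnost. i Primenen. \textbf{21} (1976), 653--660.

\bibitem[Gou18]{Gou18}
S.~Gou\"ezel, \emph{Growth of normalizing sequences in limit theorems for
conservative maps}, Electron. Commun. Probab. \textbf{23} (2018), no.~99,
1--11. Statement numbers refer to arXiv:1803.11472.

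\bibitem[KM16]{KM16}
Z.~Kabluchko and A.~Marynych, \emph{Renewal shot noise processes in the case
of slowly varying tails}, Theory Stoch. Process. \textbf{21(37)} (2016),
no.~2, 14--21.

\bibitem[Nag12]{Nag12}
S.~V. Nagaev, \emph{The renewal theorem in the absence of power moments},
Theory Probab. Appl. \textbf{56} (2012), 166--175.

\bibitem[Zwe07]{Zwe07}
R.~Zweim\"uller, \emph{Mixing limit theorems for ergodic transformations},
J. Theoret. Probab. \textbf{20} (2007), 1059--1071.

\end{thebibliography}
\end{document}
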